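# A short proof that free leapers tour all large boards of even area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beluhov proved that if $p$ and $q$ are coprime and of opposite parity, then the $(p,q)$-leaper has a closed tour on every board whose sides are both even and sufficiently large. We give a short, self-contained proof. It needs only one side to be even, and so it also proves Erde's even area conjecture.

## 1. Introduction

Throughout, $p<q$ are coprime positive integers with $p+q$ odd. A *leap* joins two cells of $\mathbb Z^2$ that differ by $(\pm p,\pm q)$ or $(\pm q,\pm p)$. A *tour* of a finite set of cells is a Hamiltonian cycle of leaps. Every leap changes the chessboard colour, so a board with a tour has even area.

**Previous results.** Schwenk [7] determined the boards toured by the knight. Erde [3, Conjecture 1] conjectured that, for every $p,q$ as above, all sufficiently large boards of even area have tours. Kamčev [4] proved this for square boards when $p=1$. Beluhov [2] proved Willcocks's conjecture that the square of side $2(p+q)$ has a tour, after Knuth [5] had treated $p=1$ and $q=p+1$.

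The strongest previous result is the main theorem of Beluhov's *Leaper Tours* [1, Theorem 2]: *every board whose sides are both even and sufficiently large has a tour.* Its proof, the only one I know of, uses 28 numbered lemmas together with the theorem of [2]. The general case with one odd side is left open there.

**Theorem.** *There is $n_*=n_*(p,q)$ such that every $m\times n$ board with $m,n\ge n_*$ and $mn$ even has a tour.*

**What is new.** The Theorem contains Beluhov's main theorem and settles Erde's conjecture. The proof occupies Sections 2–5 and quotes no result about leapers. It avoids the two longest parts of the earlier proof, namely Willcocks's conjecture and the Hamiltonicity of one-dimensional projection graphs [1, §§3–4]. One construction serves for all $p$ and $q$.

There are three steps.

1. We sew bands of height $p+q$ together in a pattern of period four, and obtain tours of certain rectangles, called bricks.
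2. We show that a brick can absorb two extra cells.
3. Two pinwheels of bricks around these cells form a board from which all large boards of even area can be assembled.

The band 2-factors, the link columns, the combs, Lemma 1 and the gluing at corners are taken or adapted from [1, 2], and are proved here in full. The new ingredients are the sewing pattern (Lemma 3), the absorption of two cells (Lemma 7), and their use in pinwheels. I do not try to match the explicit threshold $5q^5$ obtained in [1] for two even sides. An appendix, not needed for the Theorem, also recovers Beluhov's result on boards of width exactly $4pq$.

**Conventions.** Put
$$s=p+q,\qquad N=2pq,$$
so that $\gcd(s,N)=1$. Intervals consist of integers, and an $m\times n$ board has $m$ columns. A *2-factor* $F$ of a set of cells is a partition of it into cycles of leaps. To *flip* a trail is to delete from $F$ those of its edges that lie in $F$ and to add the others.

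A *link* is a pair of edges of $F$ that are opposite sides of a 4-cycle of leaps. Given a family of links, call two cells *connected* if one can be reached from the other by walking along $F$ and jumping between the two edges of a link.

**Lemma 1.** *If all cells are connected and no edge lies in two links of the family, then there is a tour containing every edge of $F$ that lies in no link of the family.*

*Proof.* Choose links that form a spanning tree on the cycles of $F$, and flip their 4-cycles one at a time. Each flip merges two different cycles. ∎

## 2. A 2-factor of a brick

A *brick* is a board $[0,W)\times[0,ks)$, where $N\mid W$, $W\ge 2N$ and $k\ge 8N(4N+1)$.

### Columns

For $d\in\{p,q\}$ let $\varepsilon_d(x)=(-1)^{\lfloor x/d\rfloor}$, and define
$$\sigma x=x+\varepsilon_p(x)\,p,\qquad \tau x=x+\varepsilon_q(x)\,q,\qquad r=\sigma\tau .$$
The maps $\sigma$ and $\tau$ are involutions that preserve each block $[iN,(i+1)N)$, and $r$ changes parity. So an $r$-orbit has at most $N$ elements, and its even and odd elements form two $r^2$-orbits. Any product $\rho$ of an odd number of factors $\sigma,\tau$ satisfies
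$$\rho^2=1,\qquad \rho r=r^{-1}\rho. \tag{1}$$

Let $u$ be the least element of an orbit of $\langle\sigma,\tau\rangle$. By minimality,
$$\sigma u=u+p,\qquad \tau u=u+q,\qquad \tau\sigma u=u+s.$$
Call $u,\ u+p,\ u+q,\ u+s$ *link columns*, and pair them by $x^*=2u+s-x$. Each link column satisfies
$$x^*=r^{\pm1}x,\qquad |\tau x-x^*|=p. \tag{2}$$
Call a column $x$ *straight* if $\varepsilon_p(x)\ne\varepsilon_q(x)$.

**Lemma 2.** *Every $r^2$-orbit $O$ contains a link column, and $O\cup\sigma O$ contains a straight column.*

*Proof.* Every element of $\langle\sigma,\tau\rangle$ has the form $r^{2i}g$ with $g\in\{1,\sigma,\tau,\tau\sigma\}$. This gives the first claim. The set $O\cup\sigma O$ is invariant under $\sigma$ and $r^2$, and $\tau\sigma u=r^{-2}\sigma(\tau u)$. So it contains a pair $\{u,u+p\}$ or $\{u+q,u+s\}$. Within either pair, the values of $\varepsilon_q$ agree and the values of $\varepsilon_p$ differ. ∎

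### Bands

Divide the brick into *bands* $0,\dots,k-1$ of height $s$, and write $(x,y)_j=(x,js+y)$ for $0\le y<s$. The map
$$f(x,y)_j=\begin{cases}(\tau x,\ y+p)_j & \text{if } y<q,\\ (\sigma x,\ y-q)_j&\text{if } y\ge q\end{cases}$$
permutes band $j$ by leaps and adds $p$ to $y$ modulo $s$.

Call the cells $(x,p)_j$ *pivots*. In $s$ steps, $f$ takes the pivot $x$ once through every other row of the band and then to the pivot $\rho x$. Here $\rho$ is a fixed product of $s$ factors $\sigma,\tau$. Since $s$ is odd, $\rho$ satisfies (1). It also changes parity, because an odd number of leaps changes the colour.

Thus $f$ divides each band into cycles of length $2s$, which we call *loops*. Each loop has two pivots, $x$ and $\rho x$, of opposite parity. The two edges at the pivot $x$ are
$$U_j(x):\ (x,p)_j\text{ to }(\tau x,2p)_j,\qquad D_j(x):\ (x,p)_j\text{ to }(\tau x,0)_j .$$

### Seams

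*Seam* $j$ lies between bands $j$ and $j+1$. Put $\pi_j=1$ if $j\equiv1\pmod 4$, and $\pi_j=0$ otherwise. At every seam $j$ and for every column $x$, make the following replacement.

- If $x\equiv\pi_j\pmod 2$, replace $U_j(x)$ by the leap from $(x,p)_j$ to $(\sigma x,0)_{j+1}$.
- Otherwise, replace $D_{j+1}(x)$ by the leap from $(x,p)_{j+1}$ to $(\sigma x,2p)_j$.

Call the new edge the *rung with label $x$*. When an edge at the pivot $x$ is deleted, the pivot receives the rung $x$. The other end receives the rung $rx$, because $\sigma r=\tau$ and $r$ changes parity. So the result is again a 2-factor, which we call $F$.

### Strands

The bands $1,\dots,k-2$ form the *core*. Each loop of the two end bands has lost an edge, so every cycle of $F$ meets the core.

A loop in a core band $j$ has lost one edge $D_j(x)$ and one edge $U_j(\cdot)$. It therefore falls into two paths, in one of two ways.

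- **Plain bands** ($j\equiv1,2\pmod 4$, so $\pi_{j-1}\ne\pi_j$). The loop has lost $D_j(x)$ and $U_j(x)$. The single cell $(x,p)_j$ joins the rung $x$ below to the rung $x$ above. The rest of the loop joins the rung $rx$ below to the rung $rx$ above, and contains the loop's two surviving pivot edges.

- **Twisted bands** ($j\equiv3,0\pmod 4$, so $\pi_{j-1}=\pi_j=0$). The loop has lost $D_j(x)$ and $U_j(\rho x)$, with $x$ odd. Its *main path* runs from the pivot $x$ to the pivot $\rho x$. This path joins the rung $x$ below to the rung $\rho x$ above, and contains the two surviving pivot edges. The other path joins the rung $rx$ below to the rung $r\rho x$ above.

Hence $F$ crosses the core in $W$ paths, called *strands*, and each strand has a label at each seam. A plain band preserves labels. A twisted band sends an odd label $z$ to $\rho z$, and an even label $z$ to $r\rho r^{-1}z=r^2\rho z$. By (1), two successive twisted bands act by
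$$z\mapsto r^2z\quad(z\text{ odd}),\qquad z\mapsto r^{-2}z\quad (z\text{ even}). \tag{3}$$

For an $r$-orbit $O$, the *braid* of $O$ consists of the strands whose labels at the seams $4i$ lie in $O$. By (3), this does not depend on $i$.

## 3. From the 2-factor to a tour

### Connecting each braid

At each seam $j$, for each link column $x\not\equiv\pi_j\pmod 2$, take the pair $\{U_j(x),D_{j+1}(x^*)\}$. Both edges lie in $F$. By (2), the cells
$$(x,p)_j,\quad(\tau x,2p)_j,\quad(x^*,p)_{j+1},\quad(\tau x^*,0)_{j+1}$$
form a 4-cycle, so the pair is a link. No edge lies in two of these links.

**Lemma 3.** *In any stretch of at least $5N$ consecutive core bands, the cells of each braid are connected using only edges and links inside the stretch.*

*Proof.* Consider the link of $x$ at seam $j$. Write $x^*=r^\delta x$ with $\delta=\pm1$, and put $z=\rho x$, so that $\rho x^*=r^{-\delta}z$.

The loop containing $U_j(x)$ has lost $U_j(z)$. By the description of the strands, the strand through $U_j(x)$ has label $z$ at seam $j$ if band $j$ is twisted, and label $rz$ if it is plain. The same reasoning applies to $D_{j+1}(x^*)$ and band $j+1$, with $r^{-\delta}z$ in place of $z$. This gives the following table.

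| seam | band below | band above | labels linked |
|---|---|---|---|
| $4i$ | twisted | plain | $z,\ r^{1-\delta}z$ |
| $4i+1$ | plain | plain | $rz,\ r^{1-\delta}z$ |
| $4i+2$ | plain | twisted | $rz,\ r^{-\delta}z$ |

A strand has the same label at these three seams.

Fix an $r$-orbit $O$. By Lemma 2, the $r$-orbit $\rho O$ contains an odd link column and an even one. The odd one links two labels $w,r^2w\in O$, by the first row if $\delta=-1$ and by the third row if $\delta=1$. The even one links two labels in $O$ of opposite parity, by the second row. None of these labels depends on $i$.

The stretch contains the bands $4i,\dots,4i+3$ for $N$ consecutive values of $i$. By (3), as $i$ runs through these values, every strand of the braid takes every label of its parity in $O$. Also, two labels related by $r^2$ stay so related. Hence the first link connects, in cyclic order, all strands with the parity of $w$. The second link attaches every other strand to one of these. ∎

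### Connecting different braids

For a straight column $x<W-N$, the *comb* $K(x)$ is the set of columns in $[x,x+N]$ that are congruent to $x$ modulo $2p$ or modulo $2q$. All columns of a comb have the same parity.

**Lemma 4.** *Every straight column, and every column in $[N,N+2p)$, lies in a comb. Any two combs of the same parity are joined by a chain of intersecting combs.*

*Proof.* By the Chinese remainder theorem, a residue modulo $2p$ and a residue modulo $2q$ of the same parity determine a column in $[0,N)$.

A straight column $x$ lies in $K(x)$ or $K(x-N)$. Let $z\in[N,N+2p)$. Since $q\ge2$, the function $\varepsilon_q$ takes both signs on each parity class. So some straight $x\in[0,N)$ is congruent to $z$ modulo $2p$, and then $z\in K(x)$.

For the second claim, we join $K(x)$ to a comb containing the column $z\in\{N,N+1\}$ that has the parity of $x$. As $K(x)$ meets $K(x-N)$ when $x\ge N$, we may assume $x<N$. Define $x'\in[0,N)$ as follows.

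- If $\varepsilon_p(x)=-1$, take $x'\equiv x\pmod{2p}$ and $x'\equiv z\pmod{2q}$. Here $\varepsilon_q(z)=1$.
- If $\varepsilon_p(x)=1$, take $x'\equiv x\pmod{2q}$ and $x'\equiv z\pmod{2p}$. Here $\varepsilon_p(z)=1$; for $p=1$ this holds because $z\equiv x\pmod 2$.

In both cases $x'$ is straight. The comb $K(x')$ contains $z$ and meets $K(x)$ at $\max(x,x')$. ∎

Now consider a core band $j\equiv0\pmod4$. Its main paths end with the cells
$$(\sigma v,q)_j,\quad(v,0)_j,\quad(\tau v,p)_j,$$
where $v$ runs over the parity class $X_0=\{v:\tau v\text{ is even}\}$. Put $X_q=\sigma X_0$. For $y\in\{0,q\}$ and $x\in X_y$, let $B_y(x)$ be the braid containing $(x,y)_j$. Then
$$B_0(v)=B_q(\sigma v)=\text{the braid of the $r$-orbit of }\tau v, \tag{4}$$
independently of $j$.

Let $K(x)\subseteq X_y$. Each cell $(x',y)_j$ with $x'\in X_y$ has an $F$-edge to column $\sigma x'$ in one fixed row, and an $F$-edge to column $\tau x'$ in another. Draw two zigzag paths from $(x,y)_j$ to $(x+N,y)_j$. One moves right in steps of $p$, alternating between row $y$ and the first of these rows. The other moves right in steps of $q$, alternating between row $y$ and the second.

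Each zigzag has even length and alternates between edges in $F$ and edges outside $F$. As $x$ is straight, exactly one of them begins with an edge of $F$. So together they form an alternating cycle, and flipping it gives another 2-factor. This *comb flip* deletes one edge at each cell $(x',y)_j$ with $x'\in K(x)$, and no other edge.

Reserve the $4N$ bands $8N,16N,\dots,32N^2$, one for each pair $(y,c)\in\{0,q\}\times[0,2N)$. In the band of $(y,c)$, perform the flips in row $y$ for all combs $K(x)\subseteq X_y$ with $x\equiv c\pmod{2N}$. Their cycles are disjoint. Call the resulting 2-factor $F'$.

**Proposition 5.** *Suppose a 2-factor of a finite set containing the core agrees with $F'$ inside the core, and each of its cycles meets the core. Then it can be turned into a tour by changing only edges inside the core. In particular, every brick has a tour.*

*Proof.* The reserved bands divide the rest of the core into stretches of at least $5N$ bands. Use only the links inside these stretches. By Lemma 1, it suffices to show that all cells of the core are connected within the core.

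First make only the deletions of the comb flips. Each braid is still connected, for three reasons.

- Lemma 3 connects it within each stretch.
- In each reserved band, its paths other than main paths are intact, and they join the two neighbouring stretches.
- A main path has just one cell in row $y$, so it loses at most one edge. Each of its cells stays attached to the stretch above or below.

Now add the new edges. The ends of each deleted edge are connected, so all cells of a flipped cycle become connected. Thus, for each comb $K\subseteq X_y$, the braids $B_y(x)$ with $x\in K$ are connected to one another. By Lemma 4, all braids $B_y(x)$ for which $x$ lies in some comb belong to one connected class $\mathcal C_y$.

By (4), the columns $v\in X_0$ for which $B_0(v)$ is a given braid form an $r^2$-orbit. By Lemma 2, $v$ or $\sigma v$ is straight for one of them. So every braid lies in $\mathcal C_0$ or $\mathcal C_q$.

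Finally, take $v\in X_0\cap\{N,N+1\}$. Both $v$ and $\sigma v$ lie in $[N,N+2p)$, so Lemma 4 and (4) give $\mathcal C_0=\mathcal C_q$. ∎

**Lemma 6.** *Give the brick the tour obtained from $F'$. Place any toured rectangle against its top or bottom side, with their left sides aligned. Then the two tours contain edges that form a link near the common corner.*

*Proof.* In a rectangle placed on top, the cell $(0,ks)$ has only two neighbours. So the tour of that rectangle contains the leap from $(0,ks)$ to $(q,ks+p)$. The translate of this leap by $(p,-q)$ is $U_{k-1}(p)$, which lies in the tour of the brick.

For a rectangle placed below, put $t=\max(p,q-p)$. Since $-p\le t-q<0$, the cell $(0,t-q)$ has only two neighbours in that rectangle. So its leap to $(q,t-q-p)$ is used. The translate of this leap by $(p,q)$ joins $(p,t)$ to $(s,t-p)$, and is a loop edge of band $0$. It is not of the form $U_0(x)$, since $t=2p$ would force $q=3p$, whereas $p+q$ is odd. So it lies in the tour of the brick. ∎

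## 4. Absorbing two cells

**Lemma 7.** *If $W$ is sufficiently large in terms of $p$ and $q$, then the brick together with the cells $(-1,0)$ and $(W,0)$ has a tour.*

*Proof.* We change $F'$ only in band $0$. A *half-row* is the set of cells of one colour in one row. Let $P$ be the half-row of even pivots of band $0$, and put $V_i=f^{i+1}(P)$ for $0\le i<2s$. These are all the half-rows of the band. The 2-factor $F'$ matches $V_i$ with $V_{i+1}$ for $0\le i\le 2s-2$, and the cells of $V_0$ and $V_{2s-1}$ carry rungs.

Row $0$ is $V_{s-2}\cup V_{2s-2}$. Call the colour of $V_{s-2}$ black, so that $V_{2s-2}$ is white. One of the two new cells, $\alpha$, is black, and the other, $\omega$, is white. Adjoin $\alpha$ to $V_{s-2}$ and $\omega$ to $V_{2s-2}$.

The leaps between $V_i$ and $V_{i+1}$ form disjoint zigzag paths running the whole width of the band. Call them the *streets of level $i$*. Each street alternates between edges in $F'$ and edges outside $F'$. Direct the former from white to black and the latter from black to white. Then every street is a directed path. Streets of levels $s-3$ and $s-2$ start at $\alpha$, and streets of levels $2s-3$ and $2s-2$ end at $\omega$.

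We construct two directed routes from $\alpha$ to $\omega$.

The first route leaves $\alpha$ on level $s-2$ and follows that street a third of the way across the band. It then turns successively onto streets of levels $s-1,s,\dots,2s-2$, entering level $i$ at a cell of $V_i$. We require the last turn to be onto the street of level $2s-2$ that ends at $\omega$, and we follow that street to $\omega$.

Opportunities for each turn recur at intervals of at most $N$ columns. For the last turn this holds because the two streets visit $V_{2s-2}$ in residue classes modulo $2p$ and $2q$ of the same parity. Make each turn after the first at the first opportunity that is more than $2sq$ columns beyond all earlier turns, in the current direction of travel. Then all $s$ turns lie within $s(2sq+N)$ columns of one another.

Construct the second route in the same way, but backwards from $\omega$. It uses the levels $2s-3,2s-4,\dots,s-3$, makes its turns about a third of the way across from $\omega$, and finishes on the street of level $s-3$ that starts at $\alpha$.

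For large $W$, the first route stays in the half of the band next to $\alpha$, except on level $2s-2$. The second stays in the other half, except on level $s-3$. Each of these two levels is used by only one route, so the routes share no edge. Moreover, any two turns are more than $2sq$ columns apart.

Both routes alternate, and both begin and end with edges outside $F'$. Flipping them therefore gives a 2-factor that covers $\alpha$ and $\omega$. In it, every cell of $V_i$ with $0<i<2s-1$ that is not a turn has one neighbour in $V_{i-1}$ and one in $V_{i+1}$.

Suppose some cycle misses the core and meets band $0$. It has no rung. Follow it from a cell where the index $i$ is largest until the index stops decreasing. This takes fewer than $2s$ leaps, and it starts and ends at distinct turns. Those turns are less than $2sq$ columns apart, a contradiction. So every cycle meets the core, and Proposition 5 applies. ∎

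## 5. Proof of the Theorem

We now allow bricks to be translated, rotated and reflected. The *faces* of a brick are the images of its top and bottom sides. Thus a large rectangle is a brick if its faces have length divisible by $N$ and its other sides have length divisible by $s$. In the dissections below, different links lie near corners that are far apart, so they share no edge.

### Two pinwheels

Choose a large $a$ with $N\mid a$ and $s\mid a+1$, and put $b=2a+1$. Then $b\equiv1\pmod N$ and $b\equiv-1\pmod s$, so $\gcd(b,Ns)=1$.

Dissect the $2b\times b$ board $[-a-1,3a+1)\times[-a,a+1)$ into the two cells $(-1,0)$ and $(2a,0)$, the four bricks below, and the mirror images $A',B'$ of $A,B$ in the vertical axis of the board.

| brick | faces | linked by Lemma 6 to |
|---|---|---|
| $C=[0,2a)\times[0,a+1)$ | horizontal | |
| $A=[-a-1,0)\times[1,a+1)$ | vertical | $C$, at the top of the board |
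| $B=[-a-1,-1)\times[-a,1)$ | horizontal | $A$, at the left of the board |
| $E=[-1,2a+1)\times[-a,0)$ | vertical | $B$, at the bottom of the board |

Schematically, with the two single cells marked by stars:

```
A  A  A  C  C  C  C  A' A' A'
A  A  A  C  C  C  C  A' A' A'
B  B  *  C  C  C  C  *  B' B'
B  B  E  E  E  E  E  E  B' B'
B  B  E  E  E  E  E  E  B' B'
```

By Lemma 7, $C$ together with the two cells has a tour. The edges near its top corners that Lemma 6 uses are still forced. Link the pieces as in the table, and symmetrically link $A'$ to $C$ and $B'$ to $A'$. By Lemma 1, **the $2b\times b$ board has a tour.**

### Joining boards

Let $n$ be large, and let $M$ be a large multiple of $Ns$. *If the $m_1\times n$ and $m_2\times n$ boards have tours, then so does the $(m_1+M+m_2)\times n$ board.*

To see this, write $n=n'+n''$ with $N\mid n'$, $s\mid n''$ and both terms large. Fill the gap between the two boards with an $M\times n'$ brick with vertical faces, and above it an $M\times n''$ brick with horizontal faces. Lemma 6 links the lower brick to both boards at its bottom corners. It also links the upper brick to the lower one. Now apply Lemma 1.

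This has the following consequence.

$(*)$ *If $n$ is large and the $c\times n$ board has a tour, then so does the $m\times n$ board, for every multiple $m$ of $\gcd(c,Ns)$ above a bound depending only on $c,p,q$.*

Indeed, choose $i\in[2,Ns+1]$ with $ic\equiv m\pmod{Ns}$. Write $m-ic$ as a sum of $i-1$ large multiples of $Ns$, and join $i$ copies of the $c\times n$ board across gaps of these widths.

### Conclusion

Apply $(*)$ to the $2b\times b$ board. Since $\gcd(2b,Ns)=2$, the $m\times b$ board has a tour for every large even $m$. Transpose this board and apply $(*)$ with $c=b$. Since $\gcd(b,Ns)=1$, the $n\times m$ board has a tour for every $n$ above a bound independent of $m$. This proves the Theorem. ∎

## Appendix. Boards of width $4pq$

The same construction gives [1, Theorem 1]: *the $4pq\times n$ board has a tour for every large $n$.* We need a small special case of a theorem of Löwenstein, Rautenbach and Soták [6] (also [1, Theorem 4]), which we prove directly.

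**Lemma 8.** *For some odd $h\equiv2p\pmod s$, there is a cycle through all of $[0,h)$ with steps $\pm p,\pm q$.*

*Proof.* For $0\le i\le p$, the set $A_i=[i,p)\cup[p+i,\infty)$ is closed under adding $p$ and $q$. Let $R_i$ consist of its least elements in the $s$ residue classes modulo $s$. If $y\in R_i$, then $y+p\in A_i$. Also $y+p-2s\notin A_i$, since otherwise $y-s\in A_i$. So $R_i$ contains $y+p$ or $y-q$, and these steps make $R_i$ a cycle.

For $i<p$, the set $A_i$ is the disjoint union of $R_i$, the pair $\{i,i+p\}+s$, and $A_{i+1}+s$. Iterating from $A_0=[0,\infty)$ to $A_p=[2p,\infty)$, we partition an interval of length congruent to $2p$ modulo $s$ into translates of $R_0,\dots,R_p$ and $p$ pairs.

The edge $\{i+p,i+2p\}$ of $R_i$, the pair $\{i,i+p\}+s$, and the edge $\{i+q,i+s\}+s$ of $R_{i+1}+s$ are successive translates by $q$. Delete the two edges and join their ends through the pair by four steps of length $q$. Doing this for every $i$ gives a single cycle, provided that no edge is needed twice.

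An edge is needed twice only if $q=p+1$. In that case, for $0<i<p$, use two successive copies $R_i$ and $R_i+s$, shifting all later pieces by $s$. Merge the two copies using the edge $\{2p,2p+q\}$ and its translate by $p$, which is $\{p-1,2p\}+s$. These edges have length $q$, so they are not needed elsewhere.

Finally, if the total length is even, put one more copy of $R_0=[0,s)$ in front, and merge it using $\{p,2p\}$ and $\{0,p\}+s$. ∎

Take a brick of width $2N=4pq$ and replace its top band by a band of $h$ rows. Orient the cycle of Lemma 8 so that it contains the step $0\to p$; this is possible because $0$ has only two neighbours. Define $f$ on the new band by moving $y$ along this cycle, applying $\tau$ to $x$ on steps $\pm p$ and $\sigma$ on steps $\pm q$.

The new band contains all the edges $D_{k-1}(x)$, so it can be sewn on as before. As $h$ is odd, each of its loops has pivots of both parities and therefore loses an edge. Proposition 5 now gives tours of width $4pq$ for all large heights congruent to $2p$ modulo $s$.

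Stack between $1$ and $s$ such boards, with a brick between consecutive ones, and apply Lemmas 6 and 1. Since $\gcd(2p,s)=1$, this gives every large height. ∎

## References

1. N. Beluhov, *Leaper tours*, Advances in Combinatorics 2022:4; arXiv:2104.13017.
2. N. Beluhov, *A proof of Willcocks's conjecture*, arXiv:1708.05810 (2017).
3. J. Erde, *Knight's tours in higher dimensions*, arXiv:1202.5548 (2012).
4. N. Kamčev, *Generalised knight's tours*, Electronic Journal of Combinatorics 21(1) (2014), P1.31.
5. D. E. Knuth, *Leaper graphs*, Mathematical Gazette 78 (1994), 274–297.
6. C. Löwenstein, D. Rautenbach and R. Soták, *On Hamiltonian paths and cycles in sufficiently large distance graphs*, Discrete Mathematics and Theoretical Computer Science 16(1) (2014), 7–30.
7. A. J. Schwenk, *Which rectangular chessboards have a knight's tour?*, Mathematics Magazine 64 (1991), 325–332.
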